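\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dimo}{\noindent\emph{Proof: }}
\newcommand{\fine}{\hfill$\square$\par\medskip}

\title{Scribed polytopes and sphere packings\\ which are determined by their combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex $d$-polytope is $k$-scribed if all its $k$-dimensional faces are tangent to the unit sphere. We prove that for $1\leqslant k\leqslant d-2$ every combinatorial isomorphism between two $k$-scribed $d$-polytopes is induced by a projective transformation preserving the sphere. This fails for $k=0$ and $k=d-1$. The case $d=3$ is the uniqueness part of the Koebe-Andreev-Thurston theorem, and the case $k=1$ solves the M\"obius uniqueness problem for polytopal sphere packings in every dimension. We also prove that a Kleinian sphere packing of dimension at least $3$ is determined among such packings by its tangency graph, provided this graph is connected.

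\vspace{4pt}
\noindent MSC (2020): 52C26 (primary), 52B11, 52C25, 30F40 (secondary).
\end{abstract}

\noindent
By the Koebe-Andreev-Thurston theorem, every $3$-polytope has a realization with all its edges tangent to a sphere, and this realization is unique up to M\"obius transformations. In dimension $d$ one may ask for the $k$-faces to be tangent to the sphere, for any given $k$. Schulte~\cite{Sch} showed that when $d\geqslant 4$ existence fails for every $k$, and further obstructions were found by Chen and Padrol~\cite{CP}. Here we deal with uniqueness.

For $k=1$ the vertices of the polytope define a packing of balls in $S^{d-1}$. These packings were studied by Ram\'irez Alfons\'in and Rasskin~\cite{RR,Ras}, who call a polytope \emph{M\"obius unique} if all its edge-scribed realizations give equivalent packings. M\"obius uniqueness holds for the regular polytopes~\cite{Ras}, and to our knowledge it was open for general polytopes in every dimension $d\geqslant 4$. For $k=0$, on the other hand, realization spaces can be arbitrarily complicated~\cite{APT}. We will show that uniqueness holds for all polytopes exactly when $1\leqslant k\leqslant d-2$.

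The proof is an induction on the dimension. A facet of a $k$-scribed polytope is again $k$-scribed, so we may assume that it is rigid. If $k\leqslant d-3$, the facets meet at hyperbolic dihedral angles, which we recover by Cauchy's method of counting changes of sign. If $k=d-2$ the facets are not rigid and the angles vanish, but polarity leads back to the case $k=1$. Applying Cauchy's method to links of faces is classical~\cite{Ale}. In dimension $3$ the method was adapted to ideal vertices by Rivin~\cite{Riv} and to hyperideal ones by Bowers, Bowers and Pratt~\cite{BBP}. Pinkall and Springborn~\cite{PS} used the rigidity of links in a related way, to prove a Liouville theorem for Delaunay triangulations.

In the last section we turn to the infinite packings which arise from hyperbolic manifolds with geodesic boundary, and for which the tangency graph alone is enough. For circle packings, results of this kind are due to Lodge, Lyubich, Merenkov and Mukherjee~\cite{LLMM} and to Ha\"issinsky and Luo~\cite{HL}, whose theorem also covers certain disconnected graphs. In higher dimension we will recover from the graph the quasi-isometry type of the fundamental group, and then apply a theorem of Frigerio~\cite{Fri}.

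\section{Preliminaries and statements}\label{first:sec}

We first state our results. We then translate the main one into the language of Lorentzian geometry, and recall the classical facts which enter its proof. For the elementary properties of polytopes and cones we refer to~\cite{Zie}.

\paragraph{Scribed polytopes}
Let $P\subset\R^d$ be a convex $d$-polytope, with $d\geqslant 3$. A face $G$ of $P$ is \emph{tangent} to the unit sphere if the affine hull of $G$ meets the closed unit ball in exactly one point, and this point lies in the relative interior of $G$. We say that $P$ is \emph{$k$-scribed} if all its $k$-faces are tangent. A combinatorial type is \emph{$k$-scribable} if it has a $k$-scribed realization.

We regard $\R^d$ as a subset of projective space. A \emph{M\"obius transformation} is a projective transformation which preserves the unit sphere, possibly reversing its orientation. A \emph{combinatorial isomorphism} is an isomorphism of face lattices.

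\paragraph{Main result}
Our main theorem reads as follows.

\begin{teo}\label{main:teo}
Let $P$ and $P'$ be $k$-scribed $d$-polytopes with $1\leqslant k\leqslant d-2$, and let $\varphi$ be a combinatorial isomorphism from $P$ to $P'$. Then there is a unique M\"obius transformation which maps every face $F$ of $P$, including $P$ itself, onto $\varphi(F)$.
\end{teo}

If $P$ is $1$-scribed, the \emph{polytopal packing} of $P$ consists of the caps of the sphere which are visible from the vertices of $P$. A M\"obius transformation maps the cap of a vertex to the cap of its image, so we get:

\begin{cor}\label{pack:cor}
For $d\geqslant 3$, every $1$-scribable $d$-polytope is M\"obius unique.
\end{cor}

The next two corollaries will be proved in Section~\ref{proof:sec}. The first one extends to scribable polytopes a theorem of Mani~\cite{Man} on $3$-polytopes, which is false for general $4$-polytopes~\cite{BEK}. In dimension $3$ this use of uniqueness is well known, see~\cite{Spr,Zie}.

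\begin{cor}\label{sym:cor}
A $k$-scribable $d$-polytope with $1\leqslant k\leqslant d-2$ has a $k$-scribed realization in which every combinatorial automorphism is induced by an element of $\mathrm{O}(d)$.
\end{cor}

\begin{cor}\label{alg:cor}
Let $x,y$ be vertices of a $k$-scribed $d$-polytope with $1\leqslant k\leqslant d-2$. Then the inversive distance
\[
\frac{1-x\cdot y}{\sqrt{(|x|^2-1)(|y|^2-1)}}
\]
is an algebraic number, and it takes the same value in all $k$-scribed realizations.
\end{cor}

\paragraph{Kleinian packings}
Let $N$ be a connected orientable complete hyperbolic $n$-manifold of finite volume with non-empty geodesic boundary. Its universal covering is a convex set $\widetilde N\subset\Hy^n$ bounded by hyperplanes, and each of these hyperplanes cuts off a closed round ball from the sphere at infinity. These balls form the \emph{Kleinian packing} of $N$ (see~\cite{KK}). Its \emph{tangency graph} $T(N)$ has a vertex for each ball and an edge for each pair of tangent balls. The Apollonian packing for $n=3$ and Soddy's packing for $n=4$ are examples with connected tangency graph.

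\begin{teo}\label{klein:teo}
Let $N$ and $N'$ be as above, of dimension $n\geqslant 4$. If $T(N)$ and $T(N')$ are connected and isomorphic, then $N$ and $N'$ are commensurable, and a M\"obius transformation maps the packing of $N$ onto that of $N'$.
\end{teo}

Connectedness is essential to the argument: when $\partial N$ is compact, $T(N)$ has no edges and carries no information.

\paragraph{Scribed cones}
Let $V$ be a real vector space with a symmetric bilinear form $\ip{\cdot}{\cdot}$ of signature $(d,1)$ and a choice of future cone. Recall that two future vectors, each of them null or timelike, have negative product unless they are null and proportional.

A \emph{$d$-cone} is a pointed polyhedral cone $C\subset V$ with non-empty interior. We denote by $V_F$ the linear span of a face $F$, and we call $F$ a \emph{$j$-face} if $\dim V_F=j+1$. The $(d-1)$-faces are the \emph{facets}, and the $(d-2)$-faces are the \emph{ridges}. The image of $C$ in $V/V_F$ is a pointed cone, whose faces are the images of the faces of $C$ containing $F$.

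\begin{defn}
Let $0\leqslant k\leqslant d-1$. A $d$-cone is \emph{$k$-scribed} if for every $k$-face $G$ the form is positive semidefinite on $V_G$, with kernel spanned by a future null vector $t_G$ in the relative interior of $G$.
\end{defn}

The vector $t_G$ is defined up to a positive factor. We give $\R^d\times\R$ the form $\ip{(x,x_0)}{(y,y_0)}=x\cdot y-x_0y_0$, and we declare $(0,1)$ to be future. Then a polytope $P$ is $k$-scribed if and only if the cone over $P\times\{1\}$ is.

Every M\"obius transformation lifts to a pair $\pm g$ of linear isometries. If it maps $P$ onto $P'$, then exactly one of the two lifts maps the cone over $P$ onto the cone over $P'$. Therefore Theorem~\ref{main:teo} follows from the following statement, for $1\leqslant k\leqslant d-2$:
\begin{quote}
$\mathrm{R}(d,k)$: \emph{every combinatorial isomorphism between two $k$-scribed $d$-cones is induced by a unique linear isometry.}
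\end{quote}

\paragraph{Classical tools}
We will use three known results. The first is the uniqueness part of the Koebe-Andreev-Thurston theorem, see~\cite{BS} and~\cite[Chapter~4]{Zie}.

\begin{teo}\label{koebe:teo}
Every combinatorial isomorphism between two $1$-scribed $3$-polytopes is induced by a M\"obius transformation.
\end{teo}

The other two are Cauchy's lemmas, see~\cite{AZ,Ale}. Zeros are ignored when counting the changes of sign in a cyclic sequence.

\begin{lemma}\label{arm:lem}
Consider two convex polygons, both Euclidean or both spherical, whose corresponding sides have equal lengths. Then the differences of corresponding angles either all vanish, or form a cyclic sequence with at least four changes of sign.
\end{lemma}

\begin{lemma}\label{sign:lem}
Assign a real number to each edge of a $3$-polytope. Suppose that around each vertex these numbers either all vanish or change sign at least four times. Then they all vanish.
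\end{lemma}

\section{Some lemmas on scribed cones}

Throughout this section $C$ is a $k$-scribed $d$-cone in $V$.

\begin{lemma}\label{faces:lem}
Let $F$ be a $j$-face of $C$, where $0\leqslant j\leqslant d$.
\begin{enumerate}
\item If $j<k$, then the form is positive definite on $V_F$.
\item If $j>k$, then the relative interior of $F$ contains a future timelike vector. In particular $V_F$ is Lorentzian, and $F$ is a $k$-scribed $j$-cone in $V_F$.
\item If $j=k$, then $\ip{t_F}{x}<0$ for every $x\in C\setminus F$.
\end{enumerate}
\end{lemma}
\dimo
If $j<k$, choose a $k$-face $G$ containing $F$. Since $V_F\cap G=F$ and $t_G$ lies in the relative interior of $G$, we have $t_G\notin V_F$. This gives point~(1).

If $j>k$, let $s_F$ be the sum of the vectors $t_G$ over the $k$-faces $G$ of $F$. There are at least two summands, and no two of them are proportional, so $s_F$ is future timelike. A face containing $s_F$ contains every summand, hence every $k$-face of $F$, hence every $0$-face of $F$. So $s_F$ lies in the relative interior of $F$, and point~(2) follows.

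If $j=k$, the function $\ip{t_F}{\cdot}$ descends to $V/V_F$. The extreme rays of the image of $C$ in this quotient are spanned by the images of the vectors $s_H$, where $H$ ranges over the $(k+1)$-faces containing $F$. Point~(3) follows, because $\ip{t_F}{s_H}<0$ and $C\cap V_F=F$.
\fine

If $k\geqslant 1$, point~(1) shows that each $0$-face contains a unique vector $v$ with $\ip{v}{v}=1$. We call these the \emph{unit vertices} of $C$. A linear isometry induces a combinatorial isomorphism $\varphi$ if and only if it maps each unit vertex to the unit vertex prescribed by $\varphi$. Since the unit vertices span $V$, the uniqueness in $\mathrm{R}(d,k)$ is automatic.

\begin{lemma}\label{polar:lem}
The polar cone $C^*=\{y\in V:\ \ip{x}{y}\leqslant 0\ \text{for all}\ x\in C\}$ is a $(d-1-k)$-scribed $d$-cone.
\end{lemma}
\dimo
The $(d-1-k)$-faces of $C^*$ are the sets $G^*=C^*\cap V_G^\perp$, where $G$ is a $k$-face of $C$. The span of $G^*$ is $V_G^\perp$. This space contains $t_G$ and is contained in $t_G^\perp$, so the form is positive semidefinite on it, with kernel $\R t_G$. The relative interior of $G^*$ consists of the vectors of $V_G^\perp$ which have negative product with every element of $C\setminus G$. By Lemma~\ref{faces:lem}~(3) it contains $t_G$.
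\fine

\begin{lemma}\label{chart:lem}
There is a future timelike vector $z$ such that $\ip{z}{x}<0$ for every $x\in C\setminus\{0\}$. Any linear isometry $V\to\R^d\times\R$ which sends such a vector to a positive multiple of $(0,1)$ maps $C$ onto the cone over a $k$-scribed polytope.
\end{lemma}
\dimo
By Lemmas~\ref{polar:lem} and~\ref{faces:lem}~(2), the interior of $C^*$ contains a future timelike vector, and this vector has the required property. After applying the isometry, the last coordinate is positive on $C\setminus\{0\}$.
\fine

For the rest of the section we suppose $k\leqslant d-3$, so that facets and ridges have Lorentzian span. Each facet $F$ then has an outward normal $n_F$, defined by the conditions $n_F\in V_F^\perp\cap C^*$ and $\ip{n_F}{n_F}=1$. If two facets $F_1,F_2$ meet in a ridge $R$, their normals form a basis of the Euclidean plane $V_R^\perp$. The \emph{dihedral angle} $\theta(R)\in(0,\pi)$ is given by
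\[
\cos\theta(R)=-\ip{n_{F_1}}{n_{F_2}}.
\]

We now attach a polygon $L(E)$ to each $(d-3)$-face $E$. The image $\overline C$ of $C$ in $V/V_E$ is a pointed $3$-dimensional cone. Its sides correspond to the facets containing $E$, and its extreme rays to the ridges containing $E$. There are two cases.

If $d-3>k$, then $V_E$ is Lorentzian, and orthogonal projection identifies $V/V_E$ with the Euclidean $3$-space $V_E^\perp$. We let $L(E)$ be the intersection of $\overline C$ with the unit sphere of this space. It is a convex spherical polygon.

If $d-3=k$, we fix a choice of $t=t_E$ and we set
\[
L(E)=\{\overline x\in\overline C:\ \ip{t}{\overline x}=-1\}.
\]
By Lemma~\ref{faces:lem}~(3) this is a compact convex polygon. It lies in an affine plane with translation space $t^\perp/V_E$. The latter is the quotient of the Euclidean space $t^\perp/\R t$ by the subspace $V_E/\R t$, and we give it the quotient Euclidean norm
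\begin{equation}\label{norm:eq}
|\overline w|^2=\min_{e\in V_E}\ip{w+e}{w+e},\qquad w\in t^\perp.
\end{equation}

\begin{lemma}\label{link:lem}
The angle of $L(E)$ at the vertex corresponding to a ridge $R$ is $\theta(R)$. The length of the side corresponding to a facet $F$ depends only on the cone $F$ in the Lorentzian space $V_F$, on its face $E$ and, if $d-3=k$, on the vector $t$.
\end{lemma}
\dimo
Suppose first $d-3>k$. For $F\supset E$, the vector $n_F$ lies in $V_E^\perp$ and is the outward unit normal to the corresponding side of $\overline C$. This gives the angles. Let $R_1,R_2$ be the two ridges which contain $E$ and are contained in $F$. The length of the side is the angle between their orthogonal projections to $V_E^\perp\cap V_F$, and this is computed within $V_F$.

Suppose now $d-3=k$. The orthogonal complement of $V_E/\R t$ in $t^\perp/\R t$ is $V_E^\perp/\R t$, so the projection $V_E^\perp/\R t\to t^\perp/V_E$ is an isometry. The polygon $L(E)$ is defined by the affine inequalities $\ip{n_F}{\overline x}\leqslant 0$ for $F\supset E$, and the gradient of $\ip{n_F}{\cdot}$ is the class of $n_F\in V_E^\perp$. This again gives the angles. With $R_1,R_2$ as before, choose $x_i\in R_i$ such that $\ip{t}{x_i}=-1$. The length of the side is obtained by putting $w=x_1-x_2$ in~(\ref{norm:eq}), and all the vectors involved lie in $V_F$.
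\fine

\section{The case of polytopes}\label{proof:sec}

The following proposition provides the inductive step.

\begin{prop}\label{step:prop}
If $1\leqslant k\leqslant d-3$, then $\mathrm{R}(d-1,k)$ implies $\mathrm{R}(d,k)$.
\end{prop}
\dimo
Let $C\subset V$ and $C'\subset V'$ be $k$-scribed $d$-cones, and let $F\mapsto F'$ be a combinatorial isomorphism between them. By Lemma~\ref{faces:lem}~(2) and $\mathrm{R}(d-1,k)$, for each facet $F$ there is a linear isometry $f_F:V_F\to V_{F'}$ which maps the unit vertices of $F$ to the corresponding unit vertices of $F'$. If a face $E$ lies in two facets $F_1$ and $F_2$, then
\begin{equation}\label{agree:eq}
f_{F_1}=f_{F_2}\quad\text{on }V_E,
\end{equation}
because $V_E$ is spanned by the unit vertices of $E$.

We first show that the numbers $\delta(R)=\theta(R)-\theta(R')$ vanish for all ridges $R$. Let $E$ be a $(d-3)$-face. If $d-3=k$, choose $t_E$ and put $t_{E'}=f_F(t_E)$, where $F$ is a facet containing $E$. This is a null vector in the relative interior of $E'$, so it is a valid choice, and by~(\ref{agree:eq}) it does not depend on $F$. In both cases Lemma~\ref{link:lem} now shows that corresponding sides of $L(E)$ and $L(E')$ have equal lengths. By Lemma~\ref{arm:lem}, the numbers $\delta(R)$ with $R\supset E$ either all vanish or change sign at least four times around $E$.

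Let $G$ be a $(d-4)$-face of $C$ (note that $d\geqslant 4$). The image of $C$ in $V/V_G$ is the cone over a $3$-polytope. Its vertices, edges and $2$-faces correspond respectively to the $(d-3)$-faces, the ridges and the facets of $C$ containing $G$. We label its edges with the numbers $\delta(R)$. Lemma~\ref{sign:lem} applies, and gives $\delta(R)=0$ for every $R\supset G$. Since every ridge contains a $(d-4)$-face, $\delta$ vanishes identically.

We now extend each $f_F$ to a linear isometry $g_F:V\to V'$ by setting $g_F(n_F)=n_{F'}$. Let $F_1,F_2$ be facets meeting in a ridge $R$, and put $\theta=\theta(R)=\theta(R')$. Let $m_i\in V_{F_i}\cap V_R^\perp$ be the unit vector having non-negative product with the elements of $F_i$. We define $m_i'$ in the same way in $C'$, so that $g_{F_i}(m_i)=m_i'$. In the Euclidean plane $V_R^\perp$ we have
\[
m_2=\cos\theta\; m_1-\sin\theta\; n_{F_1},\qquad
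n_{F_2}=-\sin\theta\; m_1-\cos\theta\; n_{F_1},
\]
and the same relations hold in $C'$. Hence $g_{F_1}$ and $g_{F_2}$ agree on the basis $m_2,n_{F_2}$ of $V_R^\perp$. By~(\ref{agree:eq}) they also agree on $V_R$, so $g_{F_1}=g_{F_2}$.

Any two facets are joined by a chain of facets meeting in ridges. Therefore all the $g_F$ coincide, and this isometry induces the given isomorphism.
\fine

We can now prove Theorem~\ref{main:teo}. Theorem~\ref{koebe:teo} and Lemma~\ref{chart:lem} give $\mathrm{R}(3,1)$. By Proposition~\ref{step:prop} we obtain $\mathrm{R}(d,1)$ for every $d\geqslant 3$.

Next, let $\varphi$ be a combinatorial isomorphism between two $(d-2)$-scribed $d$-cones $C$ and $C'$. By Lemma~\ref{polar:lem} their polars are $1$-scribed, so the isomorphism $F^*\mapsto\varphi(F)^*$ is induced by a linear isometry. Isometries commute with polarity and $C^{**}=C$, so the same isometry induces $\varphi$. This proves $\mathrm{R}(k+2,k)$ for every $k\geqslant 1$.

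Applying Proposition~\ref{step:prop} again, we get $\mathrm{R}(d,k)$ for every $d\geqslant k+2$. This completes the proof of Theorem~\ref{main:teo}.

\paragraph{Proof of the corollaries}
Let $C$ be the cone over a $k$-scribed polytope, with $1\leqslant k\leqslant d-2$. By $\mathrm{R}(d,k)$, the finite group of combinatorial automorphisms acts on $V$ by linear isometries preserving $C$. These isometries permute the rays spanned by the vectors $t_G$, so they preserve the future cone. By averaging we may thus suppose that the vector $z$ of Lemma~\ref{chart:lem} is fixed by the group. After moving $z$ to a positive multiple of $(0,1)$, we obtain a $k$-scribed polytope on which the group acts through $\mathrm{O}(d)$. This proves Corollary~\ref{sym:cor}.

The number in Corollary~\ref{alg:cor} equals $-\ip{v}{w}$, where $v,w$ are the unit vertices over $x,y$. By $\mathrm{R}(d,k)$ it does not depend on the realization. The $k$-scribed realizations of a given face lattice form a semialgebraic set defined over $\mathbb{Q}$. By the Tarski-Seidenberg theorem, so do the values taken on them by the inversive distance. A one-point set of this kind consists of an algebraic number.

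\paragraph{Counterexamples for $k=0$ and $k=d-1$}
Let $x_0,\ldots,x_d$ be the vertices of a simplex inscribed in the unit sphere, with $d\geqslant 3$. The cross-ratio
\[
\frac{|x_0-x_1|\,|x_2-x_3|}{|x_0-x_2|\,|x_1-x_3|}
\]
is a M\"obius invariant, and it varies when we start from the regular simplex and move $x_0$ slightly on the sphere. We thus obtain a continuum of inequivalent $0$-scribed simplices. They contain the origin in their interior, and their polars are inequivalent $(d-1)$-scribed simplices. So the range of $k$ in Theorem~\ref{main:teo} is optimal in every dimension.

\paragraph{An application to existence}
To decide whether a polytope is $k$-scribable, Corollary~\ref{sym:cor} allows one to examine symmetric realizations only. We illustrate this with the product $\Delta_a\times\Delta_b$ of two simplices.

\begin{prop}
Let $a,b\geqslant 1$ and $1\leqslant k\leqslant a+b-2$. Then $\Delta_a\times\Delta_b$ is $k$-scribable if and only if $\min\{a,b,k\}=1$.
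\end{prop}
\dimo
Consider a realization with vertices $x_{pq}$, $0\leqslant p\leqslant a$, $0\leqslant q\leqslant b$, on which the permutations of either index act by orthogonal maps. The origin is an affine combination of the vertices, so by averaging it is their barycentre.

The product of the transpositions $(p\,p')$ and $(q\,q')$ reverses both diagonals of the quadrilateral face with vertices $x_{pq},x_{p'q},x_{p'q'},x_{pq'}$. Hence the diagonals bisect each other, and this face is a parallelogram. It follows that $x_{pq}=y_p+z_q$, where $y_p$ is the average of $x_{pq}$ over $q$ and $z_q$ is its average over $p$. By symmetry $y_p\cdot z_q$ is independent of $p$ and $q$, and it vanishes because $\sum_p y_p=0$. So our realization is an orthogonal product of two regular simplices centred at the origin. Let $\sqrt2\,r$ and $\sqrt2\,s$ be their edge lengths.

On the affine hull of a face $\Delta_i\times\Delta_{k-i}$ of such a product, the point nearest to the origin is the barycentre of the face. Its squared norm is
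\[
h(i)=r^2\left(\frac1{i+1}-\frac1{a+1}\right)+s^2\left(\frac1{k-i+1}-\frac1{b+1}\right)>0.
\]
By Corollary~\ref{sym:cor}, the polytope is $k$-scribable if and only if we can choose $r,s>0$ so that $h(i)=1$ for all admissible $i$. These form an interval of $1+\min\{a,b,k,a+b-k\}$ integers. If there are two of them, we choose $r/s$ so that the two values of $h$ agree, and then rescale. If there are at least three, strict convexity of $h$ rules out any solution. Since $a+b-k\geqslant 2$, the statement follows.
\fine

\section{The case of Kleinian packings}

In this section we prove Theorem~\ref{klein:teo}. Let $\Gamma=\pi_1(N)$ and $T=T(N)$, and let $\Pi_B$ be the boundary hyperplane of $\widetilde N$ corresponding to a ball $B$. We use the following standard facts, see~\cite{Koj,Fri}.
\begin{itemize}
\item The balls have disjoint interiors, and their union is dense in the sphere.
\item There is a $\Gamma$-invariant, locally finite family of disjoint open horoballs whose complement $X$ in $\widetilde N$ has compact quotient. Each of the corresponding horospheres either lies in $\widetilde N$ or meets it in a slab.
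\item Every point of tangency is the centre of one of these horoballs. There are finitely many orbits of such points, and the stabilizer of each of them acts cocompactly on the corresponding slab.
\end{itemize}
In particular, only finitely many balls exceed any given spherical diameter, and no point lies in three balls.

We identify sets of vertices of $T$ with the subgraphs they induce. A \emph{small clique} is a set of at most two vertices, adjacent if there are two; the empty set is allowed. From now on we suppose that $T$ is connected.

\begin{lemma}\label{sep:lem}
For every small clique $S$, the graph $T\setminus S$ is connected.
\end{lemma}
\dimo
Choose $\rho$ so that every point of $X$ is within hyperbolic distance $\rho$ of some $\Pi_B$. Since $X/\Gamma$ is compact and $T$ is connected, there is $\rho'$ with the following property: if $x\in X$, any two balls whose hyperplanes are within $\rho+1$ of $x$ are joined in $T$ through balls whose hyperplanes are within $\rho'$ of $x$. Consequently, two balls lie in the same component of $T\setminus S$ whenever their hyperplanes are joined by a path in $X$ which stays at distance greater than $\rho'$ from the hyperplanes of $S$.

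Suppose that $T\setminus S$ splits into two non-empty classes with no edges between them, and let $K_1,K_2$ be the closures of the unions of the balls in each class. Let $Y$ be obtained from the sphere by removing the balls of $S$ and the countably many centres of the horoballs. Then $Y$ is connected, it is covered by $K_1$ and $K_2$, and it meets both. So there is a point $\xi\in Y\cap K_1\cap K_2$, and $\xi$ is not interior to any ball.

In the closed ball model of $\Hy^n$, choose a neighbourhood $U$ of $\xi$ whose points are at distance greater than $\rho'$ from the hyperplanes of $S$. Only finitely many horoballs exceed any given Euclidean diameter, and none has $\xi$ in its closure. Hence there is a small open cap $W$ around $\xi$ such that $U$ contains the half-space $H$ over $W$, together with the closures of all the horoballs meeting $H$.

Choose balls $B_1,B_2$, one in each class, which meet $W$. Since $\xi$ is not interior to $B_i$, the cap $W$ meets $\partial B_i$, so $\Pi_{B_i}$ meets $H$. We join these two hyperplanes by a segment in the convex set $\widetilde N\cap H$. We then replace each portion of the segment inside a horoball by a path in the intersection of $\widetilde N$ with the horosphere. If an endpoint lies inside a horoball, we replace it by a point of the same hyperplane on the horosphere. The result is a path in $X\cap U$ from $\Pi_{B_1}$ to $\Pi_{B_2}$, a contradiction.
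\fine

We call a finite set $A$ of at least three vertices \emph{stiff} if $A\setminus S$ is connected for every small clique $S$. This notion depends only on the graph $T$.

\begin{lemma}\label{exhaust:lem}
Every finite set $Z$ of vertices is contained in a stiff set.
\end{lemma}
\dimo
We may suppose that $Z$ has at least three elements. Call a finite set $A\supset Z$ \emph{good} if, for every small clique $S$, the set $Z\setminus S$ lies in one component of $A\setminus S$.

Let $A_0\supset Z$ be finite and connected. We obtain $A_{i+1}$ from $A_i$ by adding, for each small clique $S\subset A_i$, finitely many paths in $T\setminus S$ joining all the vertices of $Z\setminus S$. Such paths exist by Lemma~\ref{sep:lem}. We claim that $A_2$ is good. Let $S$ be a small clique. If $S\cap A_0=\emptyset$, then $A_0$ connects $Z$. Otherwise $S\cap A_i=S\cap A_{i+1}$ for $i=0$ or $i=1$, and the paths added to $A_i$ for the clique $S\cap A_i$ avoid $S$.

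Now let $A$ be a minimal good set. If $A\setminus S$ is disconnected for some small clique $S$, it has a component $K$ disjoint from $Z$. A path in $A$ between vertices of $Z$ can enter and leave $K$ only through $S$. Since $S$ is a clique, each such excursion can be deleted or replaced by one edge, without using new vertices. So $A\setminus K$ is good, against minimality.
\fine

\begin{lemma}\label{finite:lem}
For every $m$, the following hold:
\begin{enumerate}
\item three given balls lie in finitely many stiff sets of size at most $m$;
\item there are finitely many $\Gamma$-orbits of stiff sets of size at most $m$, and each stiff set has finite stabilizer.
\end{enumerate}
\end{lemma}
\dimo
Suppose that point~(1) fails. After passing to a subsequence we get distinct stiff sets $\{B_1^j,\ldots,B_r^j\}$, $j\in\mathbb{N}$, whose first three balls are the given ones, and whose adjacency relations do not depend on $j$. We may also suppose that for each $i$ the sequence $B_i^j$ either is constant or shrinks to a point. The second case occurs for some $i$, since the sets are distinct.

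Let $K$ be a component of the subgraph formed by the shrinking balls. All the balls of $K$ shrink to the same point $\xi$, and every neighbour of $K$ is a constant ball containing $\xi$. So the neighbours of $K$ form a small clique. This clique separates $K$ from at least one of the three given balls, which contradicts stiffness.

Now let $A$ be a stiff set of size at most $m$, and let $B_1,B_2\in A$ be tangent. Up to $\Gamma$ there are finitely many choices for this pair. We send its point of tangency to infinity, so that $B_1$ and $B_2$ become half-spaces at Euclidean distance $1$. By stiffness, $A\setminus\{B_1,B_2\}$ is connected and contains a neighbour of each $B_i$. It therefore contains a ball of diameter at least $1/m$. The stabilizer of the pair acts cocompactly on the slab between $B_1$ and $B_2$, so it has finitely many orbits of such balls. Point~(1) now shows that there are finitely many orbits of stiff sets of size at most $m$.

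Finally, the function $x\mapsto\sum_{B\in A}d(x,\Pi_B)$ is proper on $\Hy^n$, because no point at infinity lies in three balls. The stabilizer of $A$ preserves this function and is discrete, so it is finite.
\fine

To prove Theorem~\ref{klein:teo}, let $\mathcal{S}_m(T)$ be the graph whose vertices are the stiff sets of size at most $m$, two of them being adjacent if they share at least three balls. By Lemma~\ref{finite:lem} this graph is locally finite, and $\Gamma$ acts on it with finite stabilizers and finite quotient.

Fix a stiff set $A$ and a finite generating set of $\Gamma$. For each generator $\gamma$, Lemma~\ref{exhaust:lem} provides a stiff set containing $A\cup\gamma(A)$. Hence for all large $m$ the component of $A$ in $\mathcal{S}_m(T)$ is $\Gamma$-invariant. By the Milnor-\v{S}varc lemma, this component is quasi-isometric to $\Gamma$.

Let $\varphi:T(N)\to T(N')$ be an isomorphism. It maps the component of $A$ in $\mathcal{S}_m(T(N))$ isomorphically onto the component of $\varphi(A)$ in $\mathcal{S}_m(T(N'))$. Taking $m$ large enough for both manifolds, we conclude that $\pi_1(N)$ and $\pi_1(N')$ are quasi-isometric.

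Frigerio~\cite{Fri} proved that two finite-volume hyperbolic manifolds of dimension $n\geqslant 4$ with non-empty geodesic boundary and quasi-isometric fundamental groups have a common finite Riemannian covering. In particular $\widetilde N$ and $\widetilde N'$ are isometric. An isometry between them extends to $\Hy^n$, and its action at infinity maps the packing of $N$ onto that of $N'$. This proves Theorem~\ref{klein:teo}.

\begin{thebibliography}{99}

\bibitem{APT} \textsc{K.~Adiprasito, A.~Padrol, L.~Theran},
\emph{Universality theorems for inscribed polytopes and Delaunay triangulations},
Discrete Comput. Geom. \textbf{54} (2015), 412-431.

\bibitem{AZ} \textsc{M.~Aigner, G.M.~Ziegler},
\emph{Proofs from THE BOOK}, chapter ``Cauchy's rigidity theorem'', Springer, Berlin.

\bibitem{Ale} \textsc{A.D.~Alexandrov},
\emph{Convex polyhedra}, Springer, Berlin, 2005.

\bibitem{BEK} \textsc{J.~Bokowski, G.~Ewald, P.~Kleinschmidt},
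\emph{On combinatorial and affine automorphisms of polytopes},
Israel J. Math. \textbf{47} (1984), 123-130.

\bibitem{BBP} \textsc{J.C.~Bowers, P.L.~Bowers, K.~Pratt},
\emph{Rigidity of circle polyhedra in the $2$-sphere and of hyperideal polyhedra in hyperbolic $3$-space},
Trans. Amer. Math. Soc. \textbf{371} (2019), 4215-4249.

\bibitem{BS} \textsc{G.R.~Brightwell, E.R.~Scheinerman},
\emph{Representations of planar graphs},
SIAM J. Discrete Math. \textbf{6} (1993), 214-229.

\bibitem{CP} \textsc{H.~Chen, A.~Padrol},
\emph{Scribability problems for polytopes},
European J. Combin. \textbf{64} (2017), 1-26.

\bibitem{Fri} \textsc{R.~Frigerio},
\emph{Commensurability of hyperbolic manifolds with geodesic boundary},
Geom. Dedicata \textbf{118} (2006), 105-131.

\bibitem{HL} \textsc{P.~Ha\"issinsky, Y.~Luo},
\emph{Quasisymmetric universality, quasi-isometric classification and topological rigidity of Kleinian groups},
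{\tt arXiv:2608.12287}.

\bibitem{KK} \textsc{M.~Kapovich, A.~Kontorovich},
\emph{On superintegral Kleinian sphere packings, bugs, and arithmetic groups},
J. Reine Angew. Math. \textbf{798} (2023), 105-142.

\bibitem{Koj} \textsc{S.~Kojima},
\emph{Polyhedral decomposition of hyperbolic $3$-manifolds with totally geodesic boundary},
Adv. Stud. Pure Math. \textbf{20} (1992), 93-112.

\bibitem{LLMM} \textsc{R.~Lodge, M.~Lyubich, S.~Merenkov, S.~Mukherjee},
\emph{On dynamical gaskets generated by rational maps, Kleinian groups, and Schwarz reflections},
Conform. Geom. Dyn. \textbf{27} (2023), 1-54.

\bibitem{Man} \textsc{P.~Mani},
\emph{Automorphismen von polyedrischen Graphen},
Math. Ann. \textbf{192} (1971), 279-303.

\bibitem{PS} \textsc{U.~Pinkall, B.~Springborn},
\emph{A discrete version of Liouville's theorem on conformal maps},
Geom. Dedicata \textbf{214} (2021), 389-398.

\bibitem{RR} \textsc{J.L.~Ram\'irez Alfons\'in, I.~Rasskin},
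\emph{A polytopal generalization of Apollonian packings and Descartes' theorem},
preprint, 2021.

\bibitem{Ras} \textsc{I.~Rasskin},
\emph{Regular polytopes, sphere packings and Apollonian sections},
preprint, 2021.

\bibitem{Riv} \textsc{I.~Rivin},
\emph{Intrinsic geometry of convex ideal polyhedra in hyperbolic $3$-space},
in ``Analysis, algebra, and computers in mathematical research'', Dekker, New York, 1994, 275-291.

\bibitem{Sch} \textsc{E.~Schulte},
\emph{Analogues of Steinitz's theorem about non-inscribable polytopes},
in ``Intuitive geometry'' (Si\'ofok, 1985), North-Holland, Amsterdam, 1987, 503-516.

\bibitem{Spr} \textsc{B.~Springborn},
\emph{A unique representation of polyhedral types. Centering via M\"obius transformations},
Math. Z. \textbf{249} (2005), 513-517.

\bibitem{Zie} \textsc{G.M.~Ziegler},
\emph{Lectures on polytopes},
Graduate Texts in Mathematics, 152, Springer, New York, 1995.

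\end{thebibliography}
\end{document}
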